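\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{model}{Contamination Model}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Trim}{\mathrm{Trim}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
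\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\allowdisplaybreaks

\title{Robust Estimation under Sliced Corruptions:\\ Direction-Dependent Adversaries and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation from data that contains both global outliers and local perturbations. Pittas and Pensia gave efficient algorithms for perturbations that are small on average in every direction. Their model requires one pairing of clean and corrupted points, and one set of outliers, to serve all directions. We remove both requirements and ask only that each projection of the data, taken by itself, be close to the same projection of a stable distribution. We show that such data is an ordinary outlier-corrupted version of a stable set, so every stability-based mean estimator keeps its error guarantee. For distribution learning, we give one polynomial-time algorithm whose only inputs are the data and the outlier rate $\eps<1/2$. Its output is accurate in the $k$-sliced Wasserstein distance for all $k$ at once, with an error that adapts to the unknown stability and perturbation level of each $k$. Finally, we determine the finite-sample minimax rate of this problem under bounded covariance, up to absolute constants. It is
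$\sqrt{k\eps}+\rho+\sqrt k\,n^{-1/k}+k\sqrt{d/n}$ for $k\ge3$, and we find the exact logarithmic corrections for $k=1,2$. This answers a question left open by Nietert, Goldfeld and Shafiee and by Pittas and Pensia.
\end{abstract}

\section{Introduction}

Let $P$ be an unknown distribution on $\R^d$, and let $T$ be a corrupted dataset of $n$ points that came from it. We consider two tasks: estimating the mean of $P$, and learning all of its low-dimensional projections. When the corruption consists of an $\eps$-fraction of arbitrary outliers, polynomial-time algorithms with dimension-free error have been known for a decade \cite{DKKLMS16,LRV16,DK23}. Real data can also be slightly wrong everywhere. Nietert, Goldfeld and Shafiee \cite{NGS24} therefore allowed the remaining points to move by $\rho$ on average in Euclidean norm. Pittas and Pensia \cite{PP24} then bounded the movement only within each subspace. Below, $\cV_k$ is the set of orthogonal projections of rank at most $k$.

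\begin{model}[Paired contamination \cite{PP24}]\label{mod:paired}
Given clean points $S_0=\{x_1,\dots,x_n\}$, the adversary picks shifts $\Delta_i$ with $\max_{V\in\cV_k}\frac1n\sum_i\|V\Delta_i\|\le\rho$. It then replaces at most $\eps n$ of the points $x_i+\Delta_i$ by arbitrary points.
\end{model}

Here the pairing $x_i\mapsto x_i+\Delta_i$ and the outliers are fixed before the subspace is chosen. The sliced Wasserstein distance, in which the error is measured, has the opposite order of quantifiers.

\begin{definition}[Robust sliced Wasserstein distance]
For distributions $Q,P$ on $\R^d$, let
\[
W^\eps_{1,k}(Q,P):=\sup_{V\in\cV_k}\ \inf\ \E\big[\|V(X-Y)\|\,\one_A\big],
\]
where the infimum is over jointly defined $X\sim Q$, $Y\sim P$ and events $A$ with $\pr(A)\ge1-\eps$. We write $W_{1,k}:=W^0_{1,k}$, and we identify a finite multiset with its uniform distribution.
\end{definition}

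\begin{model}[Sliced contamination]\label{mod:sliced}
Given a clean distribution $P$, for instance a set $S_0$, the adversary returns any finite multiset $T$ with $W^\eps_{1,k}(T,P)\le\rho$.
\end{model}

In Model~\ref{mod:sliced}, each subspace has its own coupling and its own outliers. It contains Model~\ref{mod:paired} with the same parameters, and it is much larger.

\begin{example}
Let $S_0$ and $T$ be independent samples of size $n=d^3$ from $\cN(0,I)$. Then $\E W_{1,1}(T,S_0)\lesssim1/d$ by Proposition~\ref{prop:sampling}. With high probability, however, every point of $T$ is at distance at least $\sqrt d$ from every point of $S_0$. Averaging over a random direction shows that Model~\ref{mod:paired} then needs $\rho\gtrsim1$ to produce $T$, for any $\eps<1/2$.
\end{example}

\subsection{Motivating Questions}

The analysis in \cite{PP24} works by truncating the vectors $\Delta_i$. In Model~\ref{mod:sliced} there are no such vectors. Estimators that inspect every direction separately, such as the trimmed mean of \cite{LM21}, have no use for a common pairing, but they take exponential time.

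\begin{question}\label{q1}
Do efficient algorithms need a common pairing and a common set of outliers?
\end{question}

The distribution learner of \cite{PP24} is run for one value of $k$. It takes the stability parameter and $\rho$ as inputs, and it requires $\eps$ to be below a small constant. The learner of \cite{NGS24} serves all $k$ together, but only for Euclidean perturbations of known size, and its error is never below $\sqrt{k\eps}$.

\begin{question}\label{q2}
Can one efficient estimator be accurate for all $k$ at once, without knowing the stability or the perturbation level, for every $\eps<1/2$?
\end{question}

Both papers leave the sampling error open. Under bounded covariance they bound it by $\widetilde O(k\sqrt d\,n^{-1/\max(k,2)})$, using \cite{Boe24}. The lower bound they quote is $c_d\,n^{-1/\max(k,2)}+\sqrt{d/n}$ \cite{NR22}. For $k\ge3$ the gap is polynomial in $d$.

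\begin{question}\label{q3}
What is the finite-sample minimax rate in terms of $k,d,n,\eps$ and $\rho$?
\end{question}

We answer all three questions.

\subsection{Our Results}

Our assumption on the clean distribution is stability, in the rank-$k$ form introduced in \cite{PP24}.

\begin{definition}[Stability]\label{def:stable}
Let $\eps\in(0,1/2)$ and $\delta\ge\eps\sqrt k$. A distribution $P$ is $(\eps,\delta,k)$-stable with respect to $\mu$ if every distribution $P'\le P/(1-\eps)$ satisfies
\[
\|\mu_{P'}-\mu\|\le\delta\qquad\text{and}\qquad\big|\E_{P'}\|V(x-\mu)\|^2-\tr V\big|\le\delta^2/\eps\quad\text{for all }V\in\cV_k .
\]
For $k=1$ we say $(\eps,\delta)$-stable.
\end{definition}

For a set of $n$ points with $\eps n$ an integer, it suffices by convexity to check subsets of size $(1-\eps)n$. Thus $k=1$ gives the usual notion \cite{DK23}; centering the second moment at $\mu_{P'}$ instead changes $\delta$ by a constant factor. An $(\eps,\delta)$-stable distribution is $(\eps,\delta\sqrt k,k)$-stable, and an $(\eps,\delta,k)$-stable distribution is $(\eps,\delta)$-stable.

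\subsubsection{Mean Estimation}

Following \cite{PP24}, an algorithm is \emph{stability-based} if it has the following guarantee. Given $\eps$, $\delta$, and a set obtained by changing an $\eps$-fraction of an $(\eps,\delta)$-stable set, it finds $\mu$ to within $O(\delta)$ in polynomial time, with high probability.

\begin{theorem}[Main Result for Mean Estimation]\label{thm:mean}
There are absolute constants $c,C>0$ such that the following holds for $\eps\in(0,c]$. Let $P$ be $(\eps,\delta)$-stable with respect to $\mu$, and let $T$ be a set of $n$ points with $W^\eps_{1,1}(T,P)\le\rho$. Then changing at most $12\eps n$ points of $T$ gives a set that is $(12\eps,C(\delta+\rho))$-stable with respect to $\mu$. In particular, every stability-based algorithm run on $T$ with these two parameters has error $O(\delta+\rho)$.
\end{theorem}

With $P=S_0$, this extends the main mean estimation theorem of \cite{PP24} from Model~\ref{mod:paired} to Model~\ref{mod:sliced}, with the same error. It answers Question~\ref{q1} in the negative. The theorem also covers i.i.d.\ samples. If $S_1\subset S_0$ is a stable subset with $|S_1|\ge(1-\eps)|S_0|$, then $W^{2\eps}_{1,1}(T,S_1)\le W^\eps_{1,1}(T,S_0)$. So the known stability rates for samples \cite{DKP20,ORT26} carry over to the sliced model, with an added $O(\rho)$.

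\subsubsection{Distribution Learning}

\begin{theorem}[Main Result for Distribution Learning]\label{thm:main}
There is a polynomial-time algorithm that takes only a finite multiset $T\subset\R^d$ and a number $\eps\in(0,1/2)$, and outputs a finite multiset $\widehat S$ with the following property. For every $k\in[d]$, every $\delta$, and every $(\eps,\delta,k)$-stable distribution $P$,
\[
W_{1,k}(\widehat S,P)\ \lesssim\ \frac{\delta+W^\eps_{1,k}(T,P)}{(1-2\eps)^3}.
\]
\end{theorem}

This answers Question~\ref{q2}. For comparison, \cite{PP24} obtains error $O(\delta\sqrt k+\rho)$ for an $(\eps,\delta)$-stable set $S_0$ under Model~\ref{mod:paired}, for one given $k$, small $\eps$, and known $\delta$ and $\rho$. That bound is the case $P=S_0$ of Theorem~\ref{thm:main}.

The error itself can also be smaller. For isotropic subgaussian $P$ and $\eps\le0.49$, Theorem~\ref{thm:main} gives
\[
O\big(\eps\sqrt k+\eps\sqrt{\log(1/\eps)}+\rho\big)\qquad\text{in place of}\qquad O\big(\eps\sqrt{k\log(1/\eps)}+\rho\big),
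\]
and each of the three terms is necessary (Appendix~\ref{app}).

The set $\widehat S$ need not be a subset of $T$. For $\eps\le c$, our algorithm also finds, for each $k$, a subset of $T$ that meets the bound for that $k$. We have not optimized the exponent of $1-2\eps$, and we do not treat the sum-of-squares and principal component results of \cite{PP24}.

\subsubsection{Finite-Sample Rates}

Let $r_1(n):=\sqrt{(\log n)/n}$, let $r_2(n):=(\log n)/\sqrt n$, and let $r_k(n):=n^{-1/k}$ for $k\ge3$.

\begin{theorem}[Minimax Rate]\label{thm:minimax}
Let $k\in[d]$, $n\ge\max(2,dk)$, $\eps\in[0,0.49]$ and $\rho\ge0$. Let $S_0$ consist of $n$ i.i.d.\ samples from an unknown $P$ with covariance at most $I$. An adversary who sees $S_0$ returns $T$ with $W^\eps_{1,k}(T,S_0)\le\rho$. Then, up to absolute constant factors, the minimax value of $\E W_{1,k}(\widehat P,P)$ is
\[
\sqrt{k\eps}+\rho+\sqrt k\,r_k(n)+k\sqrt{d/n}.
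\]
It is attained for all $k$ at once by the algorithm of Theorem~\ref{thm:main}, or by $T$ itself if $\eps=0$. The lower bound already holds for the adversaries of \cite{NGS24} and \cite{PP24}.
\end{theorem}

This answers Question~\ref{q3}. The ambient dimension does not multiply $n^{-1/k}$, and the parametric term is linear in $k$.

\subsection{Related Work}

The closest works are \cite{NGS24,PP24}, discussed above. The outlier-robust Wasserstein distance, and information-theoretic rates for its sliced versions, are studied in \cite{NCG23}. Using one coupling for all subspaces, as in Model~\ref{mod:paired}, corresponds to the subspace robust distance of \cite{PC19}.

Minimax duality was used in \cite{SCV18,DKP20} to find one good subset from one good subset per test matrix. Depersin and Lecu\'e \cite{DL22} rounded the test matrix to a vector with a Gaussian, and \cite{PP24} extended this to rank $k$. Hopkins, Li and Zhang \cite{HLZ20} used the same rounding to show that direction-dependent outliers can be replaced by a single set, at the price of a constant factor in the variance. That price is harmless when $\delta\gtrsim\sqrt\eps$. The new content of Theorem~\ref{thm:mean} is mainly the range $\delta\ll\sqrt\eps$, where it is not.

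Oliveira, Rico and Thompson \cite{ORT26} recently proved stability of i.i.d.\ samples at the optimal rate, removing a logarithmic factor from \cite{DKP20}. Like \cite{LM21}, they work with counts and truncated moments, and so does our Lemma~\ref{lem:slices}. Their contamination model has no local perturbations. Filters with breakdown point $1/2$ appear in \cite{HLZ20,ZJS22}, and Lemma~\ref{lem:filter} is a variant of them. For empirical rates in $W_{1,k}$, see \cite{NR22,Boe24}.

\subsection{Overview of Techniques}

\paragraph{From slices to one subset.} Take $k=1$, $\mu=0$ and $L\asymp(\delta+\rho)/\eps$. Sliced contamination preserves two facts about each direction $v$. Only an $O(\eps)$-fraction of the points have $|v^\top x|>L$, and the average of $\min((v^\top x)^2,L^2)$ is $1\pm O(\eps L^2)$. By duality, we need similar facts for $x^\top Mx$, where $M\succeq0$ has trace one. The leading $1$ must be kept exactly, so we cannot lose a constant factor when rounding $M$.

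We round $M$ to a random vector $g$ that is bounded, log-concave, and has $\E gg^\top$ exactly proportional to $M$. The only loss is then the truncation error $\E_g((g^\top x)^2-L^2)_+$. By log-concavity, it is $O(L^2)$ times $\pr_g(|g^\top x|>L)$, unless that probability is close to one. Averaged over the data, this probability is $O(\eps)$. The same argument works in rank $k$.

\paragraph{Merging the scales.} Each $k$ yields its own set of $O(\eps n)$ points to delete. Deleting all of these sets would be too costly. Instead we split the difference of two cleaned data matrices into a part of small operator norm and a part of small Frobenius norm. We then add up only the first parts, along a subsequence of scales on which both bounds change geometrically. The telescoping is modeled on the fundamental lemma of real interpolation (see \cite{BK91}). All the bounds involved can be computed from the data, which is why no tuning is needed.

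\paragraph{Sampling.} In Model~\ref{mod:sliced}, sampling error is one more local perturbation. So Theorem~\ref{thm:minimax} reduces to a bound on the Rademacher complexity of Lipschitz functions of $k$ linear features, which we determine up to constants.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:round} gives the rounding, and Section~\ref{sec:stab} uses it to clean the data at one scale. Sections~\ref{sec:mean}, \ref{sec:dist} and~\ref{sec:rates} prove Theorems~\ref{thm:mean}, \ref{thm:main} and~\ref{thm:minimax}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.} We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. The letters $c$ and $C$ denote small and large absolute constants. For $w\in\R^n$, let $\bar w:=\frac1n\sum_iw_i$. Let $\Lip$ be the set of $1$-Lipschitz functions $f:\R^k\to\R$ with $f(0)=0$. As usual, we treat eigendecompositions as exact. Our semidefinite programs need only be solved to additive accuracy $\eps$.

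\paragraph{Projections and their relaxations.} Let
\[
\cG_k:=\{G\in\R^{k\times d}:\|G\|_\op\le1\},\qquad \cM_k:=\{M:0\preceq M\preceq I,\ \tr M\le k\}.
\]
The set $\cM_k$ is the convex hull of $\cV_k$, and $\cV_k\subset\{G^\top G:G\in\cG_k\}\subset\cM_k$. For symmetric $A$, let $\ex_k(A):=\max_{M\in\cM_k}\langle M,A-I\rangle$.

\paragraph{Sliced distances.} The distance $W^\eps_{1,k}$ is nondecreasing in $k$. Gluing couplings gives $W^{\eps+\eps'}_{1,k}(Q,P)\le W^\eps_{1,k}(Q,R)+W^{\eps'}_{1,k}(R,P)$. By Kantorovich duality,
\begin{equation}\label{eq:dual}
W_{1,k}(Q,P)=\sup_{f\in\Lip,\,G\in\cG_k}\E_Qf(Gx)-\E_Pf(Gx).
\end{equation}
If $h:\R^k\to[0,B]$ is $\lambda$-Lipschitz and $G\in\cG_k$, then
\begin{equation}\label{eq:test}
|\E_Qh(Gx)-\E_Ph(Gx)|\le\lambda W^\eps_{1,k}(Q,P)+\eps B.
\end{equation}
To see this, take $V$ to be the projection onto the row space of $G$, and split the expectation on the event $A$.

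\subsection{A Consequence of Stability}

\begin{lemma}\label{lem:tail}
Let $P$ be $(\eps,\delta,k)$-stable with respect to $\mu$. For $G\in\cG_k$, let $r:=\|G(x-\mu)\|$. Then $|\E_Pr^2-\|G\|_F^2|\le\delta^2/\eps$. Moreover, every function $w$ with values in $[0,1]$ satisfies
\[
\E_P[wr^2]\le3\max(1,\E_Pw/\eps)\,\delta^2/\eps .
\]
\end{lemma}
\begin{proof}
By convexity, the second-moment condition of Definition~\ref{def:stable} holds for all of $\cM_k$, and so for $G^\top G$. This gives the first claim. For the second, we may increase or scale down $w$ so that $\E_Pw=\eps$. Apply the same condition to $P$ and to $(1-w)P/(1-\eps)$. With $t=\|G\|_F^2\le k$, we get
\[
\E_P[wr^2]\le t+\delta^2/\eps-(1-\eps)(t-\delta^2/\eps)\le\eps k+2\delta^2/\eps\le3\delta^2/\eps.\qedhere
\]
\end{proof}

\section{Rounding Convex Relaxations to Low-Rank Matrices}\label{sec:round}

We use the following sharp form of Borell's lemma.

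\begin{fact}[\cite{LS93,Gue99}]\label{fact:dil}
Let $\xi$ be a log-concave random vector and let $N$ be a seminorm. For $L>0$ and $t\ge1$, we have $\pr(N(\xi)>tL)\le\pr(N(\xi)>L)^{(t+1)/2}$.
\end{fact}

\begin{proposition}\label{prop:round}
For every $M\in\cM_k$ there is a random matrix $G\in\cG_k$ with $\E G^\top G=M/6$ and the following property. If $z\in\R^d$, $L>0$ and $p:=\pr(\|Gz\|>L)<1$, then
\[
\tfrac16z^\top Mz\le\E\min(\|Gz\|^2,L^2)+\frac{12L^2p}{(1-p)^2}.
\]
\end{proposition}
\begin{proof}
Write $M=\sum_j\lambda_ju_ju_j^\top$ with orthonormal $u_j$. Lay consecutive intervals of lengths $\lambda_1,\dots,\lambda_d$ in $[0,k]$. For $i\in[k]$, let $\lambda_{ij}$ be the length of the part of the $j$th interval that lies in $[i-1,i]$. Then $\sum_i\lambda_{ij}=\lambda_j$ and $\sum_j\lambda_{ij}\le1$. Since $\lambda_j\le1$, each $j$ has $\lambda_{ij}>0$ for at most two values of $i$.

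Let $\xi_{ij}$ be independent and uniform on $[-1,1]$. Let the $i$th row of $G$ be $2^{-1/2}\sum_j\xi_{ij}\sqrt{\lambda_{ij}}\,u_j^\top$. Since $\E\xi_{ij}^2=1/3$, we have $\E G^\top G=M/6$. By Cauchy--Schwarz in each row,
\[
\|Gz\|^2\le\frac12\sum_i\sum_{j:\lambda_{ij}>0}(u_j^\top z)^2\le\|z\|^2,
\]
so $G\in\cG_k$. The map $\xi\mapsto\|Gz\|$ is a seminorm. Fact~\ref{fact:dil} and $p\le e^{-(1-p)}$ give
\begin{align*}
\E(\|Gz\|^2-L^2)_+&=L^2\int_1^\infty2t\,\pr(\|Gz\|>tL)\,dt\\
&\le L^2p\int_0^\infty2(1+s)e^{-(1-p)s/2}\,ds\le\frac{12L^2p}{(1-p)^2}.
\end{align*}
Adding $\E\min(\|Gz\|^2,L^2)$ to both sides finishes the proof.
\end{proof}

\section{Stability Is Preserved Under Sliced Perturbations}\label{sec:stab}

Let $T=\{x_1,\dots,x_n\}$, let $m\in\R^d$ be a center, and put $z_i:=x_i-m$. The procedure $\Trim_k(T,m,\eps)$ solves the semidefinite program
\begin{equation}\label{eq:sdp}
\min\Big\{\ex_k\Big(\frac1n\sum_iw_iz_iz_i^\top\Big):\ w\in[0,1]^n,\ \bar w\ge1-6\eps\Big\}
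\end{equation}
and returns $O:=\{i:w_i<1/2\}$. Note that $|O|\le12\eps n$ always.

\begin{theorem}\label{thm:trim}
Let $\eps\le c$, let $P$ be $(\eps,\delta,k)$-stable with respect to $\mu$, and let
\[
\Delta:=\delta+W^\eps_{1,k}(T,P)+\|m-\mu\|.
\]
Let $S$ be obtained from $T$ by moving the points indexed by $O=\Trim_k(T,m,\eps)$ to $m$. Then, for all $V\in\cV_k$ and $u\in[0,1]^n$:
\begin{enumerate}
\item[(i)] $\big|\frac1n\sum_{i\notin O}\|Vz_i\|^2-\tr V\big|\lesssim\Delta^2/\eps$;
\item[(ii)] $\frac1n\sum_{i\notin O}u_i\|Vz_i\|^2\lesssim(1+\bar u/\eps)\,\Delta^2/\eps$;
\item[(iii)] $W_{1,k}(S,P)\lesssim\Delta$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first records what each slice of $T$ inherits from $P$. The second turns this into one set of weights.

\begin{lemma}\label{lem:slices}
In the setting of Theorem~\ref{thm:trim}, let $L:=4\Delta/\eps$. For all $G\in\cG_k$,
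\[
\frac1n\sum_i\one_{\|Gz_i\|>L}\le3\eps\qquad\text{and}\qquad\Big|\frac1n\sum_i\min(\|Gz_i\|^2,L^2)-\|G\|_F^2\Big|\le3\eps L^2.
\]
\end{lemma}
\begin{proof}
Let $r=\|G(x-\mu)\|$. We have $P(r>L/2)\le\eps$. Otherwise a multiple $w$ of the indicator of this event has $\E_Pw=\eps$ and $\E_P[wr^2]\ge4\delta^2/\eps$, which contradicts Lemma~\ref{lem:tail}. The same lemma now gives
\[
|\E_P\min(r^2,L^2)-\|G\|_F^2|\le4\delta^2/\eps\le\eps L^2/4.
\]
The translates $T-m$ and $P-\mu$ are at $W^\eps_{1,k}$-distance at most $\Delta=\eps L/4$. Apply \eqref{eq:test} to the function of $\|y\|$ that rises linearly from $0$ at $L/2$ to $1$ at $L$ and is constant elsewhere. This bounds the first quantity by $\eps+\eps/2+\eps$. Apply it to $\min(\|y\|^2,L^2)$, which is $2L$-Lipschitz. This bounds the second by $(\frac14+\frac12+1)\eps L^2$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $z_1,\dots,z_n\in\R^d$. Suppose that, for all $G\in\cG_k$,
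\[
\frac1n\sum_i\one_{\|Gz_i\|>L}\le\gamma\qquad\text{and}\qquad\frac1n\sum_i\min(\|Gz_i\|^2,L^2)\le\|G\|_F^2+\beta L^2.
\]
Then for every $\eta\in(0,1)$ there is $w\in[0,1]^n$ with
\[
\bar w\ge1-\frac\gamma{1-\eta}\qquad\text{and}\qquad\ex_k\Big(\frac1n\sum_iw_iz_iz_i^\top\Big)\le\Big(6\beta+\frac{72\gamma}{\eta^2}\Big)L^2.
\]
\end{lemma}
\begin{proof}
The quantity $\frac1n\sum_iw_iz_i^\top Mz_i-\tr M$ is affine in $w$ and in $M$, and both range over compact convex sets. By the minimax theorem, it suffices to find a suitable $w$ for each fixed $M\in\cM_k$.

Take $G$ from Proposition~\ref{prop:round} and let $p_i:=\pr(\|Gz_i\|>L)$. The first hypothesis holds for every outcome of $G$, so $\bar p\le\gamma$. Let $w_i:=\one_{p_i\le1-\eta}$. Markov's inequality gives the bound on $\bar w$. By Proposition~\ref{prop:round} and the second hypothesis,
\[
\frac1{6n}\sum_iw_iz_i^\top Mz_i\le\E\,\frac1n\sum_i\min(\|Gz_i\|^2,L^2)+\frac{12L^2\bar p}{\eta^2}\le\frac{\tr M}6+\beta L^2+\frac{12\gamma L^2}{\eta^2}.\qedhere
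\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trim}}

Let $L=4\Delta/\eps$, so that $\eps L^2=16\Delta^2/\eps$. Apply Lemmas~\ref{lem:slices} and~\ref{lem:weights} with $\gamma=\beta=3\eps$ and $\eta=1/2$. They show that the solution $w$ of \eqref{eq:sdp} has value $O(\eps L^2)$. Lemma~\ref{lem:slices} also gives a lower bound for all weights $y\in[0,1]^n$:
\begin{equation}\label{eq:lower}
\frac1n\sum_iy_i\|Vz_i\|^2\ge\frac1n\sum_iy_i\min(\|Vz_i\|^2,L^2)\ge\tr V-(3\eps+1-\bar y)L^2.
\end{equation}

\paragraph{Second moment.} The lower bound in (i) is \eqref{eq:lower} with $y_i=\one_{i\notin O}$. For the upper bound, note that $\one_{i\notin O}\le3w_i-2w_i^2$, and that the weights $w_i^2$ have average at least $1-12\eps$. Applying \eqref{eq:lower} to them gives
\[
\frac1n\sum_{i\notin O}\|Vz_i\|^2\le3\big(\tr V+O(\eps L^2)\big)-2\big(\tr V-15\eps L^2\big)=\tr V+O(\eps L^2).
\]

\paragraph{Small subsets.} For (ii), subtract \eqref{eq:lower} with $y_i=(1-u_i)\one_{i\notin O}$ from the last display.

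\paragraph{Distance to $P$.} Fix $V$ and a nearly optimal coupling of $T$ and $P$ for it. Add the points indexed by $O$ to the discarded event. This gives $X\sim S$, $Y\sim P$ and an event $A$ with $\pr(A^c)\le13\eps$ and $\E[\|V(X-Y)\|\one_A]\le\Delta$. On $A^c$ we use
\[
\|V(X-Y)\|\le\|V(X-m)\|+\|m-\mu\|+\|V(Y-\mu)\|.
\]
By Cauchy--Schwarz, (ii) and Lemma~\ref{lem:tail}, the first and third terms each contribute $O(\sqrt\eps\cdot\sqrt{\Delta^2/\eps})=O(\Delta)$. The second contributes at most $\Delta$. This proves (iii).\qed

\section{Mean Estimation: Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Translate so that $\mu=0$, and apply Theorem~\ref{thm:trim} with $k=1$ and $m=0$. Then $\Delta\le\delta+\rho$, and $S$ differs from $T$ in at most $12\eps n$ points. We show that
\begin{equation}\label{eq:tstable}
S\text{ is }(t\eps,O(t\Delta))\text{-stable with respect to }\mu\quad\text{whenever }1\le t<1/(2\eps).
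\end{equation}
The theorem is the case $t=12$.

Every distribution $S'\le S/(1-t\eps)$ has the form $(1-u)S/(1-t\eps)$, with $u\in[0,1]^n$ and $\bar u=t\eps$. By (iii), $\|\mu_S\|\le W_{1,1}(S,P)+\delta\lesssim\Delta$. For a unit vector $v$, parts (i) and (ii) and Cauchy--Schwarz give
\begin{align*}
|v^\top\mu_{S'}|&\le2\|\mu_S\|+2\sqrt{\bar u\,\E_S[u(v^\top x)^2]}\lesssim t\Delta,\\
|\E_{S'}(v^\top x)^2-1|&\le2|\E_S(v^\top x)^2-1|+2\E_S[u(v^\top x)^2]+2t\eps\lesssim t\Delta^2/\eps.
\end{align*}
The last step uses $\Delta\ge\eps$. Since $t\Delta^2/\eps=(t\Delta)^2/(t\eps)$, this proves \eqref{eq:tstable}.
\end{proof}

\subsection{Finding a Center Without Tuning}

Theorem~\ref{thm:main} needs a mean estimator that is not told $\delta$ or $\rho$ and that works for all $\eps<1/2$.

\begin{proposition}\label{prop:center}
Given $T$ and $\eps\in(0,1/2)$, one can compute in polynomial time a point $m$ with the following property. If $P$ is $(\eps,\delta)$-stable with respect to $\mu$, then
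\[
\|m-\mu\|\lesssim(1-2\eps)^{-3}\big(\delta+W^\eps_{1,1}(T,P)\big).
\]
\end{proposition}

For small $\eps$ we use a known deterministic filter. For large $\eps$ we use the lemma after it.

\begin{fact}[{\cite[Theorem 1.3 and Appendix A]{DKP20}}]\label{fact:dkp}
There are an absolute constant $C_0$ and a polynomial-time algorithm with the following guarantee for sufficiently small $\eps$. Suppose $T$ is obtained by changing an $\eps$-fraction of a set that is $(C_0\eps,\delta)$-stable with respect to $\mu$. Then, given only $T$ and $\eps$, the algorithm returns a point within $O(\delta)$ of $\mu$.
\end{fact}

\begin{lemma}\label{lem:filter}
Let $\alpha\in(0,1]$ and $\sigma\ge1$. Suppose that some $g\in[0,1]^n$ satisfies $\bar g\ge(1+\alpha)/2$ and $\frac1n\sum_ig_i(x_i-\mu)(x_i-\mu)^\top\preceq\sigma^2I$. Given only $T$ and $\alpha$, one can find in polynomial time a point within $O(\sigma/\alpha)$ of $\mu$.
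\end{lemma}
\begin{proof}
Start with $w=(1,\dots,1)$, and repeat the following while $w\ne0$. Record the weighted mean $\mu_w$. Find the top eigenvalue $\lambda$ of $\frac1n\sum_iw_i(x_i-\mu_w)(x_i-\mu_w)^\top$ and a unit eigenvector $v$ for it. Stop if $\lambda=0$. Otherwise put $t_i:=v^\top(x_i-\mu_w)$ and multiply each $w_i$ by $1-t_i^2/\max_{j:w_j>0}t_j^2$. There are at most $n$ rounds. In a given round, let
\[
a=\tfrac1n\sum_ig_iw_i,\quad b=\tfrac1n\sum_i(1-g_i)w_i,\quad A=\tfrac1n\sum_ig_iw_it_i^2,\quad B=\tfrac1n\sum_i(1-g_i)w_it_i^2.
\]
Initially $a-b\ge\alpha$, and a round with $A<B$ increases $a-b$. The run ends with $w=0$ or with $A=B=0$. So there is a first round with $A\ge B$, and in that round $a-b\ge\alpha$.

In this round, let $s:=\frac1n\sum_ig_iw_it_i=-\frac1n\sum_i(1-g_i)w_it_i$. Then $s^2\le bB\le bA$. Also
\[
A-\frac{s^2}a=\min_{y\in\R}\frac1n\sum_ig_iw_i(t_i-y)^2\le\sigma^2.
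\]
Hence $A\le a\sigma^2/\alpha$ and $\lambda=A+B\le2a\sigma^2/\alpha$. Averaging with the weights $g_iw_i$ in the direction of $\mu_w-\mu$ gives $a\|\mu_w-\mu\|^2\le2\lambda+2\sigma^2$. So this recorded mean satisfies $\|\mu_w-\mu\|^2\le6\sigma^2/\alpha$.

We output the recorded mean $m$ that minimizes
\[
F(m):=\min\Big\{\Big\|\frac1n\sum_iu_i(x_i-m)(x_i-m)^\top\Big\|_\op:\ u\in[0,1]^n,\ \bar u\ge\frac{1+\alpha}2\Big\}.
\]
Taking $u=g$ at the good mean shows that $F(m)\lesssim\sigma^2/\alpha$. If $u$ attains $F(m)$, then the weights $\min(u_i,g_i)$ have average at least $\alpha$. Therefore $\alpha\|m-\mu\|^2\le2F(m)+2\sigma^2\lesssim\sigma^2/\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
Let $\Delta:=\delta+W^\eps_{1,1}(T,P)$. If $\eps\le c$, use Fact~\ref{fact:dkp} with outlier rate $12\eps$, together with \eqref{eq:tstable} for $t=12C_0$.

Suppose $\eps>c$, and let $\kappa:=1-2\eps$. Then $\Delta\ge c$, so $\E_P(v^\top(x-\mu))^2\lesssim\Delta^2$ whenever $\|v\|\le1$. Let $L:=C\Delta/\kappa$ with $C$ large. Use Chebyshev's inequality and \eqref{eq:test}, with the ramp function from Lemma~\ref{lem:slices}. The fraction of points of $T$ with $|v^\top(x_i-\mu)|>L$ is at most
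\[
O(\Delta^2/L^2)+2\Delta/L+\eps\le\eps+\kappa/8.
\]
Apply Lemma~\ref{lem:weights} to $z_i=x_i-\mu$ with $k=1$, $\gamma=\eps+\kappa/8$, $\beta=1$ and $\eta=\kappa/4$. Since $\gamma/(1-\eta)\le1/2-\kappa/4$, the resulting weights satisfy the hypothesis of Lemma~\ref{lem:filter} with $\alpha=\kappa/2$ and $\sigma\lesssim\Delta/\kappa^2$. That lemma finishes the proof.
\end{proof}

\section{Distribution Learning Under Sliced Corruptions}\label{sec:dist}

\subsection{Merging the Scales}

For $Y\in\R^{n\times d}$ with rows $y_i$, define the seminorm $N_k(Y):=\max_{V\in\cV_k}\frac1n\sum_i\|Vy_i\|$. If $Y$ has at most $\gamma n$ nonzero rows, then Cauchy--Schwarz gives
\begin{equation}\label{eq:sparse}
N_k(Y)\le\sqrt{\gamma/n}\,\min\big(\|Y\|_F,\sqrt k\,\|Y\|_\op\big).
\end{equation}
For $E\subset[n]$, let $Z_E$ be the matrix $Z$ with the rows outside $E$ set to zero.

\begin{lemma}\label{lem:merge}
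Let $Z\in\R^{n\times d}$, and let $O_1,\dots,O_d\subset[n]$ have size at most $\gamma n$. Put
\[
Z^{(k)}:=Z_{[n]\setminus O_k},\qquad\psi_k:=\max_{l\in[d]}\ \max_{V\in\cV_k}\|Z_{O_l\setminus O_k}V\|_F.
\]
In polynomial time one can compute $Y$ such that $N_k(Y-Z^{(k)})\le24\sqrt{2\gamma/n}\,\psi_k$ for all $k\in[d]$.
\end{lemma}
\begin{proof}
Each $\psi_k$ can be read off from singular values. Let $a_k$ and $b_k$ be $\psi_k/\sqrt k$ and $\psi_k$, rounded up to integer powers of two; zero stays zero.

Split $Z_{O_l\setminus O_k}$ into its top $k$ singular components and the rest. The first part has Frobenius norm at most $b_k$. The second has operator norm at most $a_k$. Neither has new nonzero rows. Since $Z^{(l)}-Z^{(k)}=Z_{O_k\setminus O_l}-Z_{O_l\setminus O_k}$, we obtain
\[
Z^{(l)}-Z^{(k)}=A_{k,l}+B_{k,l},\qquad\|A_{k,l}\|_\op\le a_k+a_l,\qquad\|B_{k,l}\|_F\le b_k+b_l,
\]
where $A_{k,l}$ and $B_{k,l}$ each have at most $2\gamma n$ nonzero rows.

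Order the pairs $(a_k,b_k)$ coordinatewise, and pick one index for each distinct minimal pair. List these indices as $k_1,\dots,k_J$, so that $b_{k_i}$ strictly increases and $a_{k_i}$ strictly decreases. Since they are powers of two, $b_{k_{i+1}}\ge2b_{k_i}$ and $a_{k_{i+1}}\le a_{k_i}/2$. (If some $\psi_k=0$, then $J=1$.) Define
\[
Y:=Z^{(k_1)}+\sum_{i<J}A_{k_i,k_{i+1}}.
\]
Given $k$, choose $j$ with $a_{k_j}\le a_k$ and $b_{k_j}\le b_k$. Telescoping gives
\[
Y-Z^{(k)}=\sum_{j\le i<J}A_{k_i,k_{i+1}}-\sum_{i<j}B_{k_i,k_{i+1}}+A_{k,k_j}+B_{k,k_j}.
\]
The operator norms of the $A$-terms sum to at most $\sum_{i\ge j}2a_{k_i}+2a_k\le6a_k$. The Frobenius norms of the $B$-terms sum to at most $\sum_{i<j}2b_{k_{i+1}}+2b_k\le6b_k$. Apply \eqref{eq:sparse} to each term separately, and use $\sqrt k\,a_k\le2\psi_k$ and $b_k\le2\psi_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The algorithm is as follows.
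\begin{enumerate}
\item Compute $m$ by Proposition~\ref{prop:center}. If $\eps>c$, return $\widehat S=\{m\}$.
\item For each $k\in[d]$, compute $O_k=\Trim_k(T,m,\eps)$.
\item Apply Lemma~\ref{lem:merge} to the matrix $Z$ with rows $x_i-m$, with $\gamma=12\eps$. Return $\widehat S=\{m+y_1,\dots,m+y_n\}$.
\end{enumerate}

Fix $k$ and a distribution $P$ that is $(\eps,\delta,k)$-stable with respect to $\mu$. Let $\rho:=W^\eps_{1,k}(T,P)$. Since $P$ is also $(\eps,\delta)$-stable and $W^\eps_{1,1}\le W^\eps_{1,k}$, we have $\|m-\mu\|\lesssim(1-2\eps)^{-3}(\delta+\rho)$.

If $\eps>c$, then $\delta\ge c\sqrt k$, and so
\[
W_{1,k}(\{m\},P)\le\|m-\mu\|+\sqrt{k+\delta^2/\eps}\lesssim(1-2\eps)^{-3}(\delta+\rho).
\]

Suppose $\eps\le c$. Theorem~\ref{thm:trim} applies to $O_k$ with $\Delta\lesssim\delta+\rho$. Let $S_k$ be the set it produces, which consists of the rows of $Z^{(k)}$ translated by $m$. Part (ii), with $u$ the indicator of $O_l$, gives $\psi_k^2\lesssim n\Delta^2/\eps$. Pairing points by their index and using part (iii), we conclude that
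\[
W_{1,k}(\widehat S,P)\le N_k(Y-Z^{(k)})+W_{1,k}(S_k,P)\lesssim\sqrt{\eps/n}\,\psi_k+\Delta\lesssim\delta+\rho.
\]

\paragraph{Subsets of $T$.} The set $T_k:=\{x_i:i\notin O_k\}$ meets the same bound for this $k$. Indeed, $S_k$ is a mixture of $T_k$ and a point mass at $m$ of weight at most $12\eps$. So part (i) gives $W_{1,k}(T_k,S_k)\lesssim\eps\sqrt{k+\Delta^2/\eps}\lesssim\Delta$.\qed

\section{Finite-Sample Rates: Proof of Theorem~\ref{thm:minimax}}\label{sec:rates}

In this section, $\xi_i$ are independent uniform signs. We use symmetrization, Dudley's entropy bound, and Talagrand's concentration inequality for convex Lipschitz functions of signs; see \cite{Ver18}. We also use the following results.

\begin{fact}\label{fact:tools}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm\cite{Mau16}} If $h:\R^k\to\R$ is $\lambda$-Lipschitz and $\mathcal U$ is a bounded set of $k\times d$ matrices, then
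$\E\sup_{G\in\mathcal U}\sum_i\xi_ih(Gx_i)\le\sqrt2\lambda\,\E\sup_{G\in\mathcal U}\sum_{i,j}\xi_{ij}(Gx_i)_j$, where the $\xi_{ij}$ are independent signs.
\item[(b)] {\rm\cite{KT59}} On the unit ball of $\R^k$, the class $\Lip$ has sup-norm entropy at most $(C/\eta)^k$ at scale $\eta\in(0,1]$, with $C$ absolute.
\item[(c)] {\rm\cite{BL21}} Let $(X_i,Y_i)_{i\le\ell}$ be independent pairs of points in $[0,1]^2$, where $X_i$ and $Y_i$ have the same law for each $i$. Then the expected $W_1$-distance between the empirical measures of the $X_i$ and of the $Y_i$ is $O(\sqrt{\log(2\ell)/\ell})$.
\item[(d)] {\rm\cite{AKT84}} If all the points in (c) are independent and uniform, this expectation is $\Omega(\sqrt{(\log\ell)/\ell})$.
\end{enumerate}
\end{fact}

\subsection{Upper Bound}

A distribution with covariance at most $I$ is $(\eps,2\sqrt{k\eps},k)$-stable (Appendix~\ref{app}). Also $W^\eps_{1,k}(T,P)\le\rho+W_{1,k}(S_0,P)$. So the upper bound follows from Theorem~\ref{thm:main} and the next proposition.

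\begin{proposition}\label{prop:sampling}
If $S_0$ consists of $n\ge2$ i.i.d.\ samples from a distribution $P$ with covariance at most $I$, then $\E W_{1,k}(S_0,P)\lesssim\sqrt k\,r_k(n)+k\sqrt{d/n}$.
\end{proposition}

We first treat one fixed projection, using the standard decomposition into dyadic shells (see, e.g., \cite{Lei20}).

\begin{lemma}\label{lem:fixed}
Let $k\ge2$, and let $y_1,\dots,y_n\in\R^k$ satisfy $\frac1n\sum_i\|y_i\|^2\le s^2$. Then $\E\sup_{f\in\Lip}\frac1n\sum_i\xi_if(y_i)\lesssim s\,r_k(n)$.
\end{lemma}
\begin{proof}
First consider $\ell$ points in the unit ball, and the sum without the factor $1/n$. For $k\ge3$, Fact~\ref{fact:tools}(b) and Dudley's bound, stopped at $\alpha=C\ell^{-1/k}$, give
\[
O\Big(\ell\alpha+\sqrt\ell\int_\alpha^\infty(C/\eta)^{k/2}\,d\eta\Big)=O(\ell^{1-1/k}).
\]
For $k=2$, apply Fact~\ref{fact:tools}(c), with $(X_i,Y_i)$ equal to $(y_i,0)$ or $(0,y_i)$ according to $\xi_i$. This gives $O(\sqrt{\ell\log(2\ell)})$.

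In general, take $s=1$. Let $n_0$ count the points of norm at most $1$, and let $n_j$ count those with norm in $(2^{j-1},2^j]$. Then $\sum_j4^jn_j\le5n$, and only $O(\log n)$ shells are occupied. Bound each shell separately. For $k\ge3$ we get
\[
\sum_j2^jn_j^{1-1/k}\le(5n)^{1-1/k}\sum_j2^{-j(1-2/k)}\lesssim n^{1-1/k}.
\]
For $k=2$, Cauchy--Schwarz gives $\sum_j2^j\sqrt{n_j\log(2n)}\lesssim\sqrt n\log n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
Center $P$ at the origin, and let $\theta:=r_k(n)+\sqrt{dk/n}$. We must bound the expectation of \eqref{eq:dual} by $O(\sqrt k\,\theta)$. Write $\E_n$ for the sample average. Let $h$ be $\lambda$-Lipschitz. Symmetrization, Fact~\ref{fact:tools}(a), and $\|G\|_F\le\sqrt k\|G\|_\op$ give
\begin{equation}\label{eq:contr}
\E\sup_{\|G\|_\op\le t}(\E_n-\E_P)h(Gx)\le2\sqrt2\,\lambda t\sqrt k\cdot\sqrt{kd/n}\le3\lambda t\sqrt k\,\theta.
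\end{equation}
Since $|f(y)|\le\|y\|$ for $f\in\Lip$, this yields $\E W_{1,k}(S_0,P)\le2\sqrt k+3\sqrt k\,\theta$. So we may assume that $\theta$ is below a small constant. In particular, $n$ is large.

\paragraph{Truncation.} Let $R:=\sqrt k/\theta$, and let $\pi$ be the metric projection onto the ball of radius $R$ in $\R^k$. We have $|f(y)-f(\pi y)|\le(\|y\|-R)_+$ and $\E_P(\|Gx\|-R)_+\le k/(4R)$. By \eqref{eq:contr}, replacing $f$ by $f\circ\pi$ therefore costs $O(\sqrt k\,\theta)$. After symmetrization, it remains to bound the supremum of
\[
X(f,G):=\frac1n\sum_i\xi_if(\pi Gx_i),\qquad f\in\Lip,\ G\in\cG_k.
\]

\paragraph{The empirical metric.} Let $q(G):=\E_n\min(\|Gx\|^2,4R^2)$. For $t\le2$, \eqref{eq:contr} gives $\E\sup_{\|G\|_\op\le t}q(G)\le t^2k+12tk\le14tk$. Summing over dyadic $t$ shows that
\[
\Xi^2:=k+\sup_{0<\|G\|_\op\le2}q(G)\,\|G\|_\op^{-1/2}\qquad\text{satisfies}\qquad\E\,\Xi^2\lesssim k.
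\]
From now on, condition on the sample. It suffices to show that $\E_\xi\sup X\lesssim\Xi\theta$. Define $\|f\|_*:=\sup_{\|y\|\le R}|f(y)|/(\sqrt k+\|y\|)$. For $f,f'\in\Lip$ and $G,G'\in\cG_k$,
\begin{equation}\label{eq:metric}
\big(\E_n(f(\pi Gx)-f'(\pi G'x))^2\big)^{1/2}\le2\Xi\|f-f'\|_*+\Xi\|G-G'\|_\op^{1/4}.
\end{equation}
Apply Fact~\ref{fact:tools}(b) on each of the $O(\log n)$ balls of radius $2^j\sqrt k\le2R$, $j\ge0$. This shows that $\Lip$ has $\|\cdot\|_*$-entropy at most $H(\eta):=(C/\eta)^k\log n$. The set $\cG_k$ has operator-norm entropy at most $dk\log(3/\eta)$.

Fix $\eta_*\in(0,1]$ and an $\eta_*$-net $\cN\subset\Lip$ of size at most $e^{H(\eta_*)}$. Let $\tilde f$ be the net point nearest to $f$. By \eqref{eq:metric} and Dudley's bound,
\[
\E_\xi\sup_{\cN\times\cG_k}X\lesssim\frac\Xi{\sqrt n}\big(\sqrt{dk}+I_*\big),\qquad I_*:=\int_0^1\sqrt{H(\max(\eta,\eta_*))}\,d\eta.
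\]
Let $D(G):=\sup_fX(f-\tilde f,G)$ be the remainder. By Cauchy--Schwarz, $D(G)\le2\Xi\eta_*$. We now choose $\eta_*$ so that $I_*\lesssim\sqrt n\,r_k(n)$ and $\E_\xi\sup_GD(G)\lesssim\Xi\theta$.

\paragraph{The case $k=1$.} Take $\eta_*=1/n$. Then $I_*\lesssim\sqrt{\log n}$, and the bound $D\le2\Xi\eta_*$ suffices.

\paragraph{The case $k>\sqrt{\log n}$.} Take $\eta_*=e^3Cn^{-1/k}$. Since $n^{2/k}\le e^{2k}$ and $\log n\le e^k$, we have $H(\eta_*)=e^{-3k}n\log n\le n^{1-2/k}$. Again the bound $D\le2\Xi\eta_*$ suffices.

\paragraph{The case $2\le k\le\sqrt{\log n}$.} Take $\eta_*=1/\log n$. For $k=2$, we have $I_*\lesssim\sqrt{\log n}\,\log\log n$. For $k\ge3$, we have $I_*\le(C\log n)^{k/2}\sqrt{\log n}\lesssim n^{1/6}$. Both are $O(\sqrt n\,r_k(n))$.

For fixed $G$, Lemma~\ref{lem:fixed} gives $\E_\xi D(G)\lesssim\Xi r_k(n)$, because $(f-\tilde f)/2\in\Lip$. As a function of $\xi$, $D(G)$ is convex and $(2\Xi\eta_*/\sqrt n)$-Lipschitz. So it is subgaussian about its mean at that scale. Finally, $|D(G)-D(G')|\le2\Xi\|G-G'\|_\op^{1/4}$. A union bound over an $n^{-2}$-net of $\cG_k$ gives
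\[
\E_\xi\sup_GD(G)\lesssim\Xi\Big(r_k(n)+\eta_*\sqrt{\frac{dk\log n}n}+\frac1{\sqrt n}\Big)\lesssim\Xi\theta.\qedhere
\]
\end{proof}

\subsection{Lower Bound}

We treat the four terms separately. The first two are standard. The point masses at $0$ and at $\rho e_1$ can be made to give the same data, so the error is $\Omega(\rho)$. Next, take the point mass at $0$ and move mass $\eps/2$ uniformly onto the sphere of radius $\sqrt{k/\eps}$ in a $k$-dimensional subspace. The new law has covariance at most $I$, and it is at distance $\sqrt{k\eps}/2$ from the old one. With probability at least $1/2$, the adversary can move all of its nonzero samples to $0$. So the error is $\Omega(\sqrt{k\eps})$.

The other two terms need no adversary. For points $z_1,\dots,z_{2n}\in\R^d$, let
\[
\cR(z):=\E\sup_{f\in\Lip,\,G\in\cG_k}\frac1{2n}\sum_i\xi_if(Gz_i).
\]

\begin{lemma}\label{lem:ghost}
If $\frac1{2n}\sum_iz_iz_i^\top\preceq I$, then the minimax error with $\eps=\rho=0$ is at least $\cR(z)/8$.
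\end{lemma}
\begin{proof}
For $b\in\{0,1\}^{2n}$, let $P_b$ be uniform on the points $b_iz_i$. It has covariance at most $I$. Draw $b$ uniformly, and generate the sample by drawing $n$ uniform indices. Let $b'$ agree with $b$ on the drawn indices and be drawn afresh elsewhere. Then $b$ and $b'$ have the same joint law with the sample. So the average error of any estimator is at least $\frac12\E W_{1,k}(P_b,P_{b'})$.

We can write $b_i-b_i'=\xi_i\chi_i$, where $\chi\in\{0,1\}^{2n}$ is independent of $\xi$. Moreover, $\E\chi_i=\frac12(1-\frac1{2n})^n\ge\frac14$. By \eqref{eq:dual} and Jensen's inequality over $\chi$, we get $\E W_{1,k}(P_b,P_{b'})\ge\cR(z)/4$.
\end{proof}

It remains to choose the points. Unused points are set to $0$. We repeatedly use the fact that a Lipschitz function on a finite set extends to $\R^k$ with the same constant.

\paragraph{The term $k\sqrt{d/n}$.} We construct $N\asymp dk$ points, with $N\le dk$ and second moment matrix at most $I$. They have the property that, for every sign pattern $s$, some function $f(Gz)$ takes the values $\gamma s$ on them, where $\gamma\gtrsim\sqrt k$. Repeat each point $\lfloor2n/N\rfloor$ times, and let $s$ be the signs of the corresponding sums of the $\xi_i$. Then $\cR\gtrsim\gamma\sqrt{N/n}\gtrsim k\sqrt{d/n}$.

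If $k$ is bounded by a constant, take the points $\sqrt d\,e_t$ for $t\in[d]$, and the linear function $s^\top z/\sqrt d$.

For large $k$, we let $G$ write down a block of labels that $f$ then decodes. Encodings of this kind were used for vector-valued prediction in \cite{MS23,SK24}. Let $h:=\lfloor c_0k\rfloor$ for a small constant $c_0$, and let $\ell:=\lfloor k/2\rfloor$. Let $D\in[d/2,d-h]$ be a multiple of $h$. Define
\[
z_{t,i}:=2^{-1/2}\big(\sqrt D\,e_t,\sqrt h\,e_i\big)\in\R^D\times\R^h,\qquad t\in[D],\ i\in[h].
\]
Their second moment matrix is at most $I$. Given signs $s_{t,i}$, write $s_t:=(s_{t,i})_i\in\{\pm1\}^h$.

Draw independent uniform vectors $u(j,\sigma)\in\{\pm1\}^\ell$, one for each residue $j$ modulo $h$ and each $\sigma\in\{\pm1\}^h$. By Hoeffding's inequality, all pairs of them differ in at least $\ell/4$ coordinates, except with probability $(h2^h)^2e^{-\ell/8}\le1/4$. Let $U$ be the $\ell\times D$ matrix whose $t$th column is $u(t\bmod h,s_t)$. Each block of $h$ consecutive columns has independent entries, so its expected squared operator norm is $O(k)$. Summing over the blocks gives $\E\|U\|_\op^2\lesssim Dk/h\lesssim D$. Fix an outcome in which the vectors are separated and $\|U\|_\op\le C\sqrt D$.

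Let $G\in\cG_k$ be block diagonal with blocks $U/(C\sqrt D)$ and $I_h$, padded with zeros. Then
\[
Gz_{t,i}=2^{-1/2}\big(u(t\bmod h,s_t)/C,\ \sqrt h\,e_i\big).
\]
If $s_{t,i}\ne s_{t',i'}$, then $i\ne i'$ or $s_t\ne s_{t'}$. In both cases the two images are $\Omega(\sqrt k)$ apart. All images also have norm $\Omega(\sqrt k)$. So some $f\in\Lip$ has $f(Gz_{t,i})=\gamma s_{t,i}$ with $\gamma\gtrsim\sqrt k$, as required.

\paragraph{The term $\sqrt k\,r_k(n)$ for $k\ge3$.} Draw $2n$ uniform points from $[-c,c]^k\subset\R^d$. Since $n\ge k$, their second moment matrix is at most $I$ with probability at least $3/4$, for small $c$. A ball of radius $r$ in $\R^k$ has volume at most $(Cr/\sqrt k)^k$. Take $r=c'\sqrt k\,n^{-1/k}$ with $c'$ small. Then each point is farther than $r$ from the origin and from all the other points with probability at least $0.9$. So in some outcome the moment bound holds and at least $n$ points are isolated in this sense. Set $f(z_i)=\xi_ir/2$ at the isolated points and $f=0$ at the others. This gives $\cR\ge r/4$.

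\paragraph{The term $r_k(n)$ for $k\in\{1,2\}$.} We may assume that $n$ is large, since otherwise $r_k(n)\lesssim\sqrt{d/n}$. Let $\omega_1(\ell):=\sqrt\ell$ and $\omega_2(\ell):=\sqrt{\ell\log\ell}$. For every $\ell$, there are $\ell$ points $y_i\in[1,2]^k$ with
\[
\E\sup_{f\in\Lip}\sum_i\xi_if(y_i)\gtrsim\omega_k(\ell).
\]
For $k=1$, take all of them equal to $1$. For $k=2$, use Fact~\ref{fact:tools}(d) and symmetrization.

Let $J:=\lfloor\frac13\log_{16}n\rfloor$. For $j\in[J]$, take such a configuration of $n_j:=\lfloor n/(8J\,16^j)\rfloor\ge\sqrt n$ points, and scale it by $4^j$. The resulting second moment matrix has trace at most $1$. If $z$ and $z'$ lie in different configurations, then the ratio of their norms is at least $2$, so $\|z\|+\|z'\|\le3\|z-z'\|$. Hence we may choose a function in $\Lip$ for each configuration separately, and after division by $3$ these form one function in $\Lip$. Therefore
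\[
\cR\gtrsim\frac1n\sum_{j=1}^J4^j\,\omega_k(n_j)\gtrsim r_k(n).
\]
This completes the proof of Theorem~\ref{thm:minimax}.\qed

\appendix
\section{Additional Preliminaries}\label{app}

We record the stability parameters used above. Let $P$ have mean $0$. Every distribution $P'\le P/(1-\eps)$ has the form $(1-w)P/(1-\eps)$, with $0\le w\le1$ and $\E_Pw=\eps$.

\paragraph{Bounded covariance.} If the covariance is at most $I$, then Cauchy--Schwarz gives $\|\mu_{P'}\|\le2\sqrt\eps$. Also $0\le\E_{P'}\|Vx\|^2\le2\tr V$. So $P$ is $(\eps,2\sqrt{k\eps},k)$-stable.

\paragraph{Isotropic subgaussian distributions.} Let $V\in\cV_k$. A net argument in the range of $V$ gives $P(\|Vx\|>C(\sqrt k+t))\le e^{-t^2}$. Integrating this tail gives $\E_P[w\|Vx\|^2]\le\Lambda$, where $\Lambda:=C'\eps(k+\log(1/\eps))$. Hence $\|\mu_{P'}\|\le2\sqrt{\eps\Lambda}$ and $|\E_{P'}\|Vx\|^2-\tr V|\le2\Lambda$. So $P$ is $(\eps,\delta,k)$-stable with $\delta\lesssim\eps\sqrt k+\eps\sqrt{\log(1/\eps)}$.

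This error is optimal. The terms $\eps\sqrt{\log(1/\eps)}$ and $\rho$ are needed already for the mean; see \cite{DK23,PP24}. For the term $\eps\sqrt k$, let $U$ be uniform on the sphere of radius $\sqrt k$ in $\R^k$, and let $B\in\{0,1\}$ be a fair coin. With probability $\eps$, replace the first $k$ coordinates of a standard Gaussian vector by $U$ in one case, and by $\sqrt2BU$ in the other. Both laws are isotropic and subgaussian, and their total variation distance is at most $\eps$. The expected norms of their first $k$ coordinates differ by $(1-2^{-1/2})\eps\sqrt k$. So their $W_{1,k}$-distance is $\Omega(\eps\sqrt k)$.

\end{document}
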